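\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimal cones for planar nonlocal clusters]{A direct classification of minimal cones for planar nonlocal clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cesaroni and Novaga proved that, for $s$ close to $1$, the nontrivial conical partitions of the plane which minimize the sum of the $s$-perimeters of their phases are the pair of half-planes and the triple junction with equal angles. We give a direct proof, which uses neither the limit $s\to1$ nor the regularity theory of nonlocal minimal surfaces. The key competitor is obtained by pulling one sector back along its bisector. The argument gives the result for every $s\in(0,1)$, as those authors conjectured, and for any number of phases.
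\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a $k$-cluster we mean a partition $\mathcal E=(E_1,\dots,E_k)$ of $\R^2$ into measurable sets, called phases. They are defined up to null sets, and may be disconnected or empty. For $s\in(0,1)$ let
\[
K(x):=|x|^{-2-s},\qquad J(A,A'):=\int_A\int_{A'}K(x-y)\,dy\,dx.
\]
The energy of $\mathcal E$ in an open set $\Omega$ is
\begin{equation}\label{energy}
\Ps(\mathcal E;\Omega):=\sum_{i=1}^k\Per_s(E_i;\Omega),\qquad
\Per_s(E;\Omega):=J(E\cap\Omega,E^c)+J(\Omega\setminus E,E\setminus\Omega).
\end{equation}
It is a nonlocal version of the total length of the interfaces. A cluster is a \emph{local minimizer} if, for every ball $B$, it minimizes $\Ps(\cdot;B)$ among the $k$-clusters which agree with it outside $B$. A \emph{minimal cone} is a local minimizer invariant under the dilations about a point, which we take to be the origin.

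The study of \eqref{energy} was started by Colombo and Maggi \cite{cm}, who extended to clusters the partial regularity theory of Caffarelli, Roquejoffre and Savin \cite{crs}; see \cite{gm} for the connection with phase transitions. For two phases, Savin and Valdinoci \cite{sv} showed that planar minimal cones are flat. For clusters, Cesaroni and Novaga \cite[Theorem 3.4]{cn} proved that, if $s$ is close to $1$, the nontrivial minimal cones are exactly the pairs of half-planes and the triple junctions with angles $2\pi/3$. They conjectured that no restriction on $s$ is needed. Their proof is by compactness as $s\to1$. It combines a $\Gamma$-convergence theorem, built on \cite{adpm} and on the density of polyhedral partitions \cite{bcg}, with the regularity theory of \cite{cm}, density and flatness estimates uniform in $s$ \cite{cm,ffmmm}, and the classification of the cones which minimize length.

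In this note we work at a fixed $s$, and in Theorem \ref{main} we obtain the same conclusion for all $s\in(0,1)$ and all $k$. Of the tools just listed we keep only a density estimate and a blow-up argument, and we prove both. We quote three standard facts, none of them about clusters: the compact embedding of $H^{s/2}$ in $L^2$, the Caffarelli--Silvestre extension, and the freeness of subgroups of the fundamental group of a graph.

The main step is Proposition \ref{retract}. We take any convex sector of a minimal cone, translate it into itself along its bisector, and let its two neighbours fill the gap. An elementary pointwise inequality shows that the energy decreases, unless both neighbours extend to the half-line opposite to the bisector. This determines at once the number of sectors and their angles. The triple junction is then minimal, since some minimal cone with at least three phases exists.

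Several ingredients are borrowed. The idea of producing such a cone, for every $s$, from a periodic minimization problem is due to Cesaroni and Novaga \cite{cn2}; we use a variant with nine phases, which needs no regularity theory. The density, compactness and blow-up arguments are short versions of those in \cite{crs,cm}, and Lemma \ref{adjacent} adapts the comparison behind the Euler--Lagrange inequality of \cite{crs}. Our competitor is the classical one from the Steiner problem, and the use of translations cut off at a large scale comes from \cite{sv}.

\section{Almost minimizers}

We identify a cluster with the map $u=(\chi_{E_1},\dots,\chi_{E_k})$, with values in the standard basis $e_1,\dots,e_k$ of $\R^k$. The function
\[
d_u(x,y):=1-u(x)\cdot u(y)=\tfrac12|u(x)-u(y)|^2
\]
equals $1$ if $x,y$ lie in different phases and $0$ otherwise, and
\begin{equation}\label{quadratic}
\Ps(u;\Omega)=\iint_{(\Omega^c\times\Omega^c)^c}d_u(x,y)K(x-y)\,dx\,dy.
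\end{equation}
We often use that $\int_{\{|x|>r\}}K=Cr^{-s}$. In particular, $J(D,D^c)<\infty$ for every bounded convex set $D$.

\begin{definition}
Let $R\in(0,\infty]$. A $k$-cluster $u$ is an \emph{almost minimizer at scale $R$} if
\[
\Ps(u;B)\le\Ps(v;B)+R^{-s}|\{u\ne v\}|
\]
for every ball $B$ of radius less than $R$ and every $k$-cluster $v$ equal to $u$ outside $B$.
\end{definition}

The case $R=\infty$ is that of local minimizers, and $u(\lambda\,\cdot)$ is an almost minimizer at scale $R/\lambda$. Choosing $v$ constant in $B$ we get
\begin{equation}\label{bound}
\Ps(u;B)\le2J(B,B^c)+R^{-s}|B|.
\end{equation}
Now let $A\subset B$ with $J(A,A^c)<\infty$. Choosing $v=e_j$ in $A$ and $v=u$ elsewhere, and discarding the energy of $u$ on $A\times A$, we get
\begin{equation}\label{recolor}
J(A,E_j\setminus A)\le\int_A\int_{A^c}u(x)\cdot u(y)\,K(x-y)\,dy\,dx+R^{-s}|A|.
\end{equation}
Whenever we use \eqref{recolor}, $A$ is the intersection of a union of phases with a convex subset of $B$, so that $J(A,A^c)<\infty$ by \eqref{bound}.

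The next fact is proved in \cite{crs,adpm}. We give the calibration argument of \cite{c,p}.

\begin{lemma}\label{half}
Two complementary half-planes $H,H^c$ form a local minimizer, for every $k\ge2$. In particular, for every bounded $A\subset H^c$ with $J(A,A^c)<\infty$,
\begin{equation}\label{hp}
J(A,H)\le J(A,H^c\setminus A).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=e_1$ in $H=\{x_1>0\}$ and $u=e_2$ in $H^c$, and let $v=u$ outside a ball $B$. If $\xi\in H$, then $d_v(x,x+\xi)\ge v_1(x+\xi)-v_1(x)$, with equality when $v=u$. Since $v_1-u_1$ is integrable, it follows that $\int_{\R^2}(d_v-d_u)(x,x+\xi)\,dx\ge0$. Multiplying by $2K(\xi)$ and integrating over $\xi\in H$ we obtain $\Ps(v;B)\ge\Ps(u;B)$. Inequality \eqref{hp} is \eqref{recolor} for this $u$.
\end{proof}

We denote by $F_i$ the support of $E_i$, that is, the set of points $x$ such that $|E_i\cap B_r(x)|>0$ for all $r>0$. These closed sets cover $\R^2$. The \emph{boundary} $\Sigma$ of the cluster is the closed set of the points which lie in at least two of them. Its complement is the set of points near which $u$ is a.e.\ constant.

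\begin{lemma}[Density estimate]\label{density}
There is $\sigma=\sigma(s,k)>0$ such that every almost minimizer at scale $R$ satisfies
\[
|E_i\cap B_r(x_0)|\ge\sigma r^2\qquad\text{for all }x_0\in F_i,\ r<R.
\]
Moreover $|\Sigma|=0$.
\end{lemma}

\begin{proof}
The points where $E_i$ has density one are dense in $F_i$, so we may assume that $x_0=0$ is one of them. For $\rho<R$ let $A=E_i\cap B_\rho$ and $V(\rho)=|A|$. At least half of any ball of area $2|A|$ lies outside $A$, hence $J(A,A^c)\ge c|A|^{1-s/2}$. Summing \eqref{recolor} over $j$, we find
\[
cV(\rho)^{1-s/2}\le J(A,A^c)\le kJ(A,B_\rho^c)+kR^{-s}|A|\le C\int_{E_i\cap B_\rho}(\rho-|x|)^{-s}\,dx.
\]
Averaging over $\rho\in(r/2,r)$ gives $V(r/2)^{1-s/2}\le Cr^{-s}V(r)$. In terms of $\vartheta(r):=V(r)/r^2$ this reads $\vartheta(r/2)^{1-s/2}\le C_0\vartheta(r)$, with $C_0=C_0(s,k)$. Fix $\sigma\in(0,1)$ such that $C_0\sigma\le\sigma^{1-s/2}$. If $\vartheta(r)\le\sigma$, then $\vartheta(2^{-n}r)\le\sigma$ for all $n$, whereas $\vartheta(2^{-n}r)\to\pi$. This proves the estimate.

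It follows that no phase has density one at a point of $\Sigma$, so $|\Sigma|=0$ by Lebesgue's theorem.
\end{proof}

If $D$ is a ball or a square, a bounded sequence in $L^2(D)$ along which $\iint_{D\times D}|u(x)-u(y)|^2K(x-y)$ is bounded has a subsequence converging in $L^2(D)$, see \cite[Theorem 7.1]{dpv}.

\begin{lemma}[Compactness]\label{compact}
If the $k$-clusters $u_n$ are almost minimizers at scales $R_n\to\infty$, then a subsequence converges a.e.\ to a local minimizer.
\end{lemma}

\begin{proof}
By \eqref{bound}, a subsequence converges a.e.\ to a cluster $u$. Given $v$ equal to $u$ outside a ball $B$, set $v_n=v$ in $B$ and $v_n=u_n$ in $B^c$. By Fatou's lemma, almost minimality, and dominated convergence on $B\times B^c$,
\[
\Ps(u;B)\le\liminf_n\Ps(u_n;B)\le\lim_n\Ps(v_n;B)=\Ps(v;B).\qedhere
\]
\end{proof}

\section{The periodic problem}

In this section we construct a minimal cone with at least three phases. Let $G=\Z^2/3\Z^2$, and let $\mathcal A$ be the class of the $9$-clusters $(E_i)_{i\in G}$ such that $E_i+n=E_{i+n}$ for all $n\in\Z^2$. For $u\in\mathcal A$ we have $d_u(x+n,y+n)=d_u(x,y)$, so the energy
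\[
\mathcal I(u):=\int_Q\int_{\R^2}d_u(x,y)K(x-y)\,dy\,dx
\]
is the same for all translates $Q$ of the unit square.

\begin{lemma}\label{periodic}
The functional $\mathcal I$ has a minimizer $u$ in $\mathcal A$, and $u$ is an almost minimizer at some scale $R>0$.
\end{lemma}

\begin{proof}
The tiling by unit squares, labelled modulo $3$, has finite energy. Existence then follows from compactness in $L^2(Q)$ and Fatou's lemma.

Let $v=u$ outside a ball $B$ of radius less than $1/4$, with $\Ps(v;B)<\infty$. Take $Q\supset B$, and let $\tilde v\in\mathcal A$ be equal to $v$ in $Q$. Set $A=\{u\ne v\}$ and $A'=\bigcup_{n\ne0}(A+n)$. By periodicity,
\[
0\le\mathcal I(\tilde v)-\mathcal I(u)=\Big(\iint_{A\times A}+2\iint_{A\times(A\cup A')^c}+\iint_{A\times A'}\Big)(d_{\tilde v}-d_u)K(x-y).
\]
The difference $\Ps(v;B)-\Ps(u;B)$ has the same expression, with $v$ in place of $\tilde v$ and the last integral counted twice. Since $v=\tilde v$ outside $A'$ and $\dist(A,A')\ge1/2$, we get
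\[
\Ps(u;B)-\Ps(v;B)\le3J(A,A')\le C|A|.
\]
It suffices to choose $R\le1/4$ with $R^{-s}\ge C$.
\end{proof}

The following is a periodic form of Lebesgue's covering theorem.

\begin{lemma}\label{triple}
For every cluster in $\mathcal A$, some point belongs to at least three of the supports $F_i$.
\end{lemma}

\begin{proof}
Otherwise, by periodicity, there is $\eps>0$ such that at each point at most two of the functions $\psi_i=(\eps-\dist(\cdot,F_i))^+$ are nonzero. Then $\psi=\sum_i\psi_ie_i/\sum_i\psi_i$ maps $\R^2$ continuously into the graph $\Gamma$ formed by the segments $[e_i,e_j]$. The group $G$ acts on $\Gamma$ by translating the indices. The action is free, because a translation of order $3$ preserves no set of one or two indices.

Since $\psi$ is equivariant, it induces a map $\R^2/\Z^2\to\Gamma/G$. This map and the covering $\Gamma\to\Gamma/G$ give homomorphisms
\[
\Z^2\longrightarrow\pi_1(\Gamma/G)\longrightarrow G,
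\]
whose composition is reduction modulo $3$. Every subgroup of the fundamental group of a graph is free \cite[Section 1.A]{h}, so the image of the first homomorphism, being abelian, is cyclic. This is impossible, as $G$ is not cyclic.
\end{proof}

We recall the extension theorem of \cite[Sections 2.4 and 3.2]{cs}. It is proved one Fourier mode at a time, and so holds on $\T=\R^2/3\Z^2$ as well (see also \cite{rs}). Let $P_z(x)=c_sz^s(|x|^2+z^2)^{-1-s/2}$, normalized to have integral one. There is $\gamma_s>0$ such that, for all $v\in H^{s/2}(\T)$,
\begin{equation}\label{extension}
\min_{V(\cdot,0)=v}\int_{\T\times(0,\infty)}z^{1-s}|\nabla V|^2\,dx\,dz=\gamma_s\int_\T\int_{\R^2}|v(x)-v(y)|^2K(x-y)\,dy\,dx,
\end{equation}
and the minimum is attained at $V(\cdot,z)=P_z*v$. For $v\in\mathcal A$ the right-hand side is $18\gamma_s\mathcal I(v)$.

\begin{proposition}\label{existence}
For $k=9$ there is a minimal cone with at least three phases of positive measure.
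\end{proposition}

\begin{proof}
Let $u$ be given by Lemma \ref{periodic}, translated so that the point in Lemma \ref{triple} is the origin. By Lemma \ref{compact}, for some $r_n\to0$ the clusters $u(r_n\,\cdot)$ converge a.e.\ to a local minimizer $u_0$. By Lemma \ref{density}, at least three phases of $u_0$ have positive measure. It remains to prove that $u_0$ is a cone.

Let $U(\cdot,z)=P_z*u$, and write $X=(x,z)$, $\rho=|X|$. For $0<\delta<1/4$ set
\[
\eta(\rho)=\big(\max\{\rho,\delta\}^{s-2}-4^{2-s}\big)^+.
\]
Let $\Psi_t(X)=(1+t\eta(\rho))X$ in the half-ball $\{\rho<1/4,\ z\ge0\}$. We repeat this deformation in the $\Z^2$-translates of the half-ball and extend it by the identity. For small $|t|$ the map $\Psi_t$ is bi-Lipschitz, and the trace of $U\circ\Psi_t^{-1}$ belongs to $\mathcal A$. By \eqref{extension}, the weighted Dirichlet energy of $U\circ\Psi_t^{-1}$ is therefore minimal at $t=0$. Changing variables and differentiating, we get
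\[
\int_{\{\rho<1/4\}}z^{1-s}\Big[\big((2-s)\eta+\rho\eta'\big)|\nabla U|^2-2\rho\eta'|\partial_\rho U|^2\Big]dX=0,
\]
where all integrals are over subsets of $\{z>0\}$. The integrand is nonnegative for $\rho<\delta$, hence
\[
2\int_{\{\delta<\rho<1/4\}}z^{1-s}\rho^{s-2}|\partial_\rho U|^2\,dX\le4^{2-s}\int_{\{\rho<1/4\}}z^{1-s}|\nabla U|^2\,dX<\infty.
\]
Letting $\delta\to0$, we see that $z^{1-s}\rho^{s-2}|\partial_\rho U|^2$ is integrable near the origin. Thus, for $U_n=U(r_n\,\cdot)$ and every $M>0$,
\[
\int_{\{\rho<M\}}z^{1-s}\rho^{s-2}|\partial_\rho U_n|^2\,dX=\int_{\{\rho<r_nM\}}z^{1-s}\rho^{s-2}|\partial_\rho U|^2\,dX\longrightarrow0.
\]
The functions $U_n(\cdot,z)=P_z*u(r_n\,\cdot)$ converge boundedly to $U_0(\cdot,z)=P_z*u_0$, so $\partial_\rho U_0=0$. Hence $U_0$ and its trace $u_0$ are invariant under dilations.
\end{proof}

\section{Minimal cones}

We write $\omega_\theta=(\cos\theta,\sin\theta)$ and $S(a,b)=\{r\omega_\theta:r>0,\ a<\theta<b\}$.

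Let $u$ be a nonconstant minimal cone. Its boundary $\Sigma$ is a closed cone, and $|\Sigma|=0$ by Lemma \ref{density}. Therefore $\R^2\setminus\Sigma$ has at least two connected components, each of the form $S(a,b)$, and $u$ is constant on each of them. We call them the \emph{sectors} of $u$. A priori there may be infinitely many, so we first check that each one has two neighbours.

\begin{lemma}\label{adjacent}
Each side of a sector of $u$ is also a side of another sector, on which $u$ takes a different value.
\end{lemma}

\begin{proof}
After an isometry, the side is the half-line through $\omega_0\in\Sigma$, and a phase $E$ contains $S(-\beta,0)$ for some $\beta\in(0,\pi/2)$. It is enough to show that $\omega_{2\eps}\notin\Sigma$ for all small $\eps>0$; the two values then differ because $\omega_0\in\Sigma$. Let
\[
A=\big(S(0,\eps)\cap B_1\big)\setminus E,\qquad H=S(\eps,\eps+\pi),\qquad Z=H^c\setminus(A\cup E).
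\]
Note that $|A|>0$, again because $\omega_0\in\Sigma$. Using \eqref{hp}, and then \eqref{recolor} with $E_j=E$, we get
\[
J(A,H)\le J(A,E)+J(A,Z)\le\int_A\int_Hu(x)\cdot u(y)\,K(x-y)\,dy\,dx+2J(A,Z).
\]
Up to a null set, $Z$ lies at distance at least $\min\{|x|\sin\beta,1-|x|\}$ from $x\in A$. Since $A$ is the intersection of a cone with $B_1$, integration in polar coordinates gives
\begin{equation}\label{sliver}
\int_A\int_Hd_u(x,y)K(x-y)\,dy\,dx\le2J(A,Z)\le C\int_A\big(|x|^{-s}+(1-|x|)^{-s}\big)dx= C'|A|,
\end{equation}
with $C'$ independent of $\eps$.

Suppose that $\omega_{2\eps}\in\Sigma$, and let $x\in A$. The ball with centre $|x|\omega_{2\eps}$ and radius $|x|\sin\eps$ lies in $H\cap B_{3\eps|x|}(x)$. By Lemma \ref{density}, a fixed fraction of it is occupied by a phase different from that of $x$. So the inner integral on the left of \eqref{sliver} is at least $c(\eps|x|)^{-s}\ge c\eps^{-s}$. We obtain $c\eps^{-s}\le C'$, which fails for small $\eps$.
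\end{proof}

Next we compare the potentials generated by the two sides of a convex sector.

\begin{lemma}\label{kernel}
Let $0<\alpha\le\pi/2$, $S_+=S(\alpha,\pi)$, $S_-=S(-\pi,-\alpha)$, and
\[
W_\pm(y):=\int_0^\infty K(y-r\omega_{\pm\alpha})\,dr.
\]
Then $\partial_1W_+>|\partial_1W_-|$ in $S_+$, and $\partial_1W_->|\partial_1W_+|$ in $S_-$.
\end{lemma}

\begin{proof}
By symmetry and homogeneity we may take $y=\omega_\theta$ with $\alpha<\theta<\pi$. The derivative of $W_\pm$ at $y$ in the direction $\omega_{\pm\alpha}$ is $K(y)=1$. In the direction $\omega_{\pm\alpha+\pi/2}$ it is $-(2+s)m(\theta\mp\alpha)$, where
\[
m(\phi):=\sin\phi\int_0^\infty(1-2r\cos\phi+r^2)^{-2-s/2}\,dr,\qquad0<\phi<2\pi.
\]
Therefore
\begin{equation}\label{dW}
\partial_1W_\pm(y)=\cos\alpha\pm(2+s)\sin\alpha\;m(\theta\mp\alpha).
\end{equation}
For $0<\phi<\pi$, the substitution $r=\sin t/\sin(t+\phi)$ gives
\[
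m(\phi)=\int_0^{\pi-\phi}(\cos t+\cot\phi\,\sin t)^{2+s}\,dt.
\]
Both the interval and the positive integrand decrease as $\phi$ grows. Since $m(2\pi-\phi)=-m(\phi)$, the function $m$ is strictly decreasing on $(0,2\pi)$. From $\theta-\alpha<\theta+\alpha<2\pi-(\theta-\alpha)$ we deduce $|m(\theta+\alpha)|<m(\theta-\alpha)$. As $\cos\alpha\ge0$, the claim follows from \eqref{dW}.
\end{proof}

\begin{proposition}\label{retract}
Let $S=S(-\alpha,\alpha)$, with $0<\alpha\le\pi/2$, be a sector of a minimal cone $u$. Then $u$ is constant on $S_+$ and on $S_-$.
\end{proposition}

\begin{proof}
Let $p$ be the value of $u$ on $S$, and let $q_\pm\ne p$ be its values on the sectors adjacent to $S$ along $\omega_{\pm\alpha}$, given by Lemma \ref{adjacent}. Possibly $q_+=q_-$. Let $w$ be the cone equal to $p$ on $S$ and to $q_\pm$ on $S_\pm$. We must prove that $g:=u-w$ vanishes a.e., and we know that it vanishes on $S(-\alpha-\eps,\alpha+\eps)$ for some $\eps>0$. Set $b_\pm:=(p-q_\pm)\cdot g$ and
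\[
h(r,\tau):=2\sin\alpha\sum_\pm\int_{\R^2}b_\pm(y)\,K(y-r\omega_{\pm\alpha}-\tau\omega_0)\,dy.
\]
For $r,\tau\ge0$ and $y$ in the support of $g$ we have $|y-r\omega_{\pm\alpha}-\tau\omega_0|\ge c(|y|+r+\tau)$, which justifies the differentiations and exchanges of integrals below. In particular $h$ is smooth near $[0,\infty)^2\setminus\{0\}$ and homogeneous of degree $-s$, so that
\begin{equation}\label{hbound}
|h|\le C(r+\tau)^{-s},\qquad|\partial_\tau h|\le C(r+\tau)^{-1-s}\qquad\text{for }r,\tau\ge0.
\end{equation}

\smallskip
\noindent\emph{Step 1: the competitor.}
Let $\varphi\in C_c^\infty([0,\infty))$ be constant near $0$, and let $B$ be a ball containing the support of $\varphi(|\cdot|)$. For small $|t|$ define
\[
\Phi_t(x)=x+t\varphi(|x|)\omega_0,\qquad f_t=w\circ\Phi_t^{-1}-w,\qquad v_t=u+f_t.
\]
The diffeomorphism $\Phi_t$ preserves horizontal lines. Hence $f_t$ equals $\operatorname{sign}(t\varphi(r))(q_\pm-p)$ at the points $r\omega_{\pm\alpha}+\tau\omega_0$ with $r>0$ and $\tau$ between $0$ and $t\varphi(r)$, and it vanishes elsewhere. We assume that
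\begin{equation}\label{admissible}
\text{either $t\varphi\ge0$, or $\varphi$ vanishes near $0$.}
\end{equation}
In both cases, for small $|t|$, we have $g=0$ wherever $f_t\ne0$. So $v_t$ is a cluster, equal to $u$ outside $B$. Since \eqref{quadratic} is a quadratic form,
\[
\Ps(v_t;B)-\Ps(u;B)=\Ps(w\circ\Phi_t^{-1};B)-\Ps(w;B)-2\iint f_t(x)\cdot g(y)\,K(x-y)\,dx\,dy.
\]
In the coordinates $(r,\tau)$ the area element is $\sin\alpha\,dr\,d\tau$, so the last term, sign included, equals $\int_0^\infty\int_0^{t\varphi(r)}h\,d\tau\,dr$. Moreover, uniformly in $x\neq y$,
\[
\frac{K(\Phi_t(x)-\Phi_t(y))}{K(x-y)}\det D\Phi_t(x)\det D\Phi_t(y)=1+t\,\ell_\varphi(x,y)+O(t^2),
\]
where $\ell_\varphi$ is bounded, linear in $\varphi$, and zero on $B^c\times B^c$. Changing variables in $\Ps(w\circ\Phi_t^{-1};B)$ and using the minimality of $u$, we conclude that
\begin{equation}\label{expansion}
0\le tL(\varphi)+\int_0^\infty\int_0^{t\varphi(r)}\big(h(r,\tau)-h(r,0)\big)\,d\tau\,dr+O(t^2),
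\end{equation}
where
\[
L(\varphi):=\iint d_w(x,y)\,\ell_\varphi(x,y)K(x-y)\,dx\,dy+\int_0^\infty\varphi(r)h(r,0)\,dr.
\]

\smallskip
\noindent\emph{Step 2: the linear term vanishes.}
If $\varphi=0$ near $0$, the double integral in \eqref{expansion} is $O(t^2)$ and \eqref{admissible} allows both signs of $t$, so $L(\varphi)=0$. For general $\varphi$ we apply this to $\varphi(\cdot/2)-\varphi$ and get $L(\varphi(\cdot/2))=L(\varphi)$. On the other hand, since $w$ is a cone and $h$ is homogeneous, scaling gives $L(\varphi(\cdot/2))=2^{1-s}L(\varphi)$. Hence $L(\varphi)=0$ in all cases.

\smallskip
\noindent\emph{Step 3: the sign of the next term.}
Take $0\le\varphi\le1$ with $\varphi(0)=1$, and $t>0$. We replace $(r,\tau)$ by $(tr,t\tau)$ in \eqref{expansion}, divide by $t^{2-s}$, and let $t\to0$. By \eqref{hbound} the rescaled integrand is dominated by $C\min\{r^{-s},r^{-1-s}\}$, so
\begin{equation}\label{limit}
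0\le\int_0^\infty\int_0^1\big(h(r,\tau)-h(r,0)\big)\,d\tau\,dr=\int_0^1(1-\tau)\int_0^\infty\partial_\tau h(r,\tau)\,dr\,d\tau.
\end{equation}
For $\tau>0$ we have
\begin{equation}\label{force}
\int_0^\infty\partial_\tau h(r,\tau)\,dr=-2\sin\alpha\int_{\{g\ne0\}}\sum_\pm b_\pm(y)\,\partial_1W_\pm(y-\tau\omega_0)\,dy.
\end{equation}
Let $y\in S_+$ with $g(y)\ne0$, that is, $u(y)\ne q_+$. Then
\[
b_+(y)=p\cdot u(y)+1,\qquad b_-(y)=p\cdot u(y)+q_-\cdot\big(q_+-u(y)\big),
\]
so $b_+(y)\ge1$ and $b_+(y)\ge|b_-(y)|$. Since $y-\tau\omega_0\in S_+$, Lemma \ref{kernel} shows that the sum in \eqref{force} is strictly positive. The same holds in $S_-$, exchanging the roles of $+$ and $-$. If $|\{g\ne0\}|>0$, then \eqref{force} is negative for every $\tau>0$, contradicting \eqref{limit}.
\end{proof}

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $k\ge2$. A nonconstant conical $k$-cluster in $\R^2$ is a local minimizer of $\Ps$ if and only if its phases of positive measure are either two complementary half-planes, or three sectors of opening $2\pi/3$.
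\end{theorem}

\begin{proof}
Let $u$ be a nonconstant minimal cone. It has at least two sectors, so after a rotation one of them is $S=S(-\alpha,\alpha)$ with $\alpha\le\pi/2$. By Proposition \ref{retract}, $u$ takes constant values $q_\pm$ on $S_\pm$, different from its value on $S$.

If $q_+\ne q_-$, then $S_+$ is also a sector of $u$, of opening $\pi-\alpha<\pi$. Proposition \ref{retract}, applied to $S_+$, shows that the other two sectors have the same opening. Thus $2\alpha=\pi-\alpha$, and all three openings are $2\pi/3$.

If $q_+=q_-$, the phases are $S$ and $S^c$. Suppose that $\alpha<\pi/2$, let $H=\{x_1>1\}$, and let $A$ be the triangle $S\setminus H$. Then \eqref{recolor} and \eqref{hp} give the contradiction
\[
J(A,S^c)\le J(A,S\cap H)<J(A,H)\le J(A,H^c\setminus A)\le J(A,S^c).
\]
So $S$ is a half-plane.

Conversely, half-planes are minimal by Lemma \ref{half}. By the first part of the proof, the cone given by Proposition \ref{existence} is the triple junction with equal angles, which is therefore minimal among $9$-clusters, and in particular among $3$-clusters. For $k>3$, the additional phases of a competitor lie in the ball where the comparison is made. Merging them with one of the three original phases does not increase \eqref{quadratic}, so the triple junction is minimal for every $k\ge3$.
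\end{proof}

\begin{remark}
In the proof of Proposition \ref{retract}, the gain at the vertex has order $t^{2-s}$, while the cut-off costs $O(t^2)$. For the triple junction $g=0$, and near the vertex the competitor is a translate of the cone. The comparison is thus sharp exactly on the expected minimizers, which explains why it needs no restriction on $s$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{adpm} L. Ambrosio, G. De Philippis and L. Martinazzi. Gamma-convergence of nonlocal perimeter functionals. \emph{Manuscripta Math.}, 134:377--403, 2011.

\bibitem{bcg} A. Braides, S. Conti and A. Garroni. Density of polyhedral partitions. \emph{Calc. Var. Partial Differential Equations}, 56:Art. 28, 2017.

\bibitem{c} X. Cabr\'e. Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory. \emph{Ann. Mat. Pura Appl.}, 199:1979--1995, 2020.

\bibitem{crs} L. Caffarelli, J.-M. Roquejoffre and O. Savin. Nonlocal minimal surfaces. \emph{Comm. Pure Appl. Math.}, 63:1111--1144, 2010.

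\bibitem{cs} L. Caffarelli and L. Silvestre. An extension problem related to the fractional Laplacian. \emph{Comm. Partial Differential Equations}, 32:1245--1260, 2007.

\bibitem{cn} A. Cesaroni and M. Novaga. Nonlocal minimal clusters in the plane. \emph{Nonlinear Anal.}, 199:111945, 2020. arXiv:1910.03429.

\bibitem{cn2} A. Cesaroni and M. Novaga. Periodic partitions with minimal perimeter. arXiv:2212.11545, 2022.

\bibitem{cm} M. Colombo and F. Maggi. Existence and almost everywhere regularity of isoperimetric clusters for fractional perimeters. \emph{Nonlinear Anal.}, 153:243--274, 2017.

\bibitem{dpv} E. Di Nezza, G. Palatucci and E. Valdinoci. Hitchhiker's guide to the fractional Sobolev spaces. \emph{Bull. Sci. Math.}, 136:521--573, 2012.

\bibitem{ffmmm} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini. Isoperimetry and stability properties of balls with respect to nonlocal energies. \emph{Comm. Math. Phys.}, 336:441--507, 2015.

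\bibitem{gm} T. Gabard and V. Millot. Fractional multi-phase transitions and nonlocal minimal partitions. arXiv:2506.20226, 2025.

\bibitem{h} A. Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{p} V. Pagliari. Halfspaces minimise nonlocal perimeter: a proof via calibrations. \emph{Ann. Mat. Pura Appl.}, 199:1685--1696, 2020.

\bibitem{rs} L. Roncal and P. R. Stinga. Fractional Laplacian on the torus. \emph{Commun. Contemp. Math.}, 18:1550033, 2016.

\bibitem{sv} O. Savin and E. Valdinoci. Regularity of nonlocal minimal cones in dimension 2. \emph{Calc. Var. Partial Differential Equations}, 48:33--39, 2013.

\end{thebibliography}

\end{document}
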